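\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{On short free semigroups in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Breuillard's theorem on uniformly short free semigroups in solvable groups. It does not use Groves' theorem, and it lowers the length bound from $3$ to the optimal value $2$. The result extends to elementary amenable groups.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Breuillard \cite{Bre}, according to which a solvable group of exponential growth contains, after passing to a subgroup of finite index, very short generators of a free semigroup. Throughout, generating sets $\Sigma$ of the ambient group are finite, symmetric and contain the identity $e$. We write $[x,y]=xyx^{-1}y^{-1}$, and $G=\gamma_1\geq G'=\gamma_2\geq\gamma_3\geq\dots$ for the lower central series of a group $G$.

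\begin{definition}
Two elements $a,b$ of a group are \textbf{positively independent} if distinct positive words in $a,b$ have distinct values. For a finitely generated group $G$, let $d^+_G$ be the least $n\leq\infty$ such that $\Sigma^n$ contains two positively independent elements for every generating set $\Sigma$. We say that $G$ has \textbf{property (P)} if every generating set contains elements $s,t$ such that $t$ and $st$ are positively independent.
\end{definition}

Property (P) implies $d_G^+\leq 2$, and it passes from a quotient of $G$ to $G$.

A finitely generated solvable group which is not virtually nilpotent has exponential growth (Milnor \cite{Mil}, Wolf \cite{W}) and contains a free semigroup on two generators (Rosenblatt \cite{Ros}). Its growth is uniformly exponential by Osin \cite{Os}; see also Alperin \cite{Alp} for polycyclic groups. Breuillard \cite[Theorem 1.4]{Bre} proved the following theorem with the conclusion $d^+_{\Gamma_1}\leq 3$ in $(ii)$.

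\begin{theorem}\label{main}
A finitely generated solvable group $\Gamma$ satisfies exactly one of the following.

$(i)$ $\Gamma$ is virtually nilpotent.

$(ii)$ There is a subgroup $\Gamma_0$ of finite index in $\Gamma$ such that every subgroup $\Gamma_1$ of finite index in $\Gamma_0$ has property (P). In particular $d^+_{\Gamma_1}\leq 2$.
\end{theorem}

The proof in \cite{Bre}, the only one we know, maps a finite index subgroup to the affine group of a local field. The hard step is a theorem of Groves \cite{Gro} on groups whose proper quotients are virtually nilpotent. As proved in \cite{Bre}, it rests on P.~Hall's generic freeness lemma, Hall's nilpotency criterion, Malcev's theorem on polycyclic groups and a localization argument. Later work such as \cite{BC} takes the same route through Groves' theorem.

We need none of these results. We play ping-pong only in the polycyclic case and only on $\C$, where a congruence modulo $4$ supplies the contraction. The remaining case follows from a statement about arbitrary groups.

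\begin{theorem}\label{kernel}
Let $G$ be a finitely generated group and $M$ a normal subgroup with $G/M$ nilpotent. If $M$ is not finitely generated, then $G$ has property (P).
\end{theorem}

Under the same hypothesis, Osin \cite[Proposition 3.2]{Os2} bounded the growth rate from below by commutator calculus. His argument bounds $d_G^+$ in terms of the nilpotency class of $G/M$ (see \cite[Section 6]{Bre}), which is not enough for Theorem \ref{main}. Our main new observation is that the class plays no role: \emph{if $G$ and $G'$ are finitely generated, then so is every $\gamma_i$} (Proposition \ref{lcs}). This leaves the case $M=G'$, where the path-pushing argument of Bieri, Neumann and Strebel \cite{BNS} applies. Other borrowed ideas are credited where they occur.

Theorem \ref{kernel} also settles the elementary amenable case, which was raised in the introduction of \cite{Bre}.

\begin{corollary}\label{ea}
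Theorem \ref{main} holds for finitely generated elementary amenable groups.
\end{corollary}

\textbf{Outline of the paper.} Section 2 contains two lemmas on the complex affine line, which Section 3 applies to the polycyclic case. Theorem \ref{kernel} is proved in Section 4 and Theorem \ref{main} in Section 5. These sections use only textbook algebra, apart from Wolf's theorem, which shows that $(i)$ and $(ii)$ exclude each other. Section 6 proves Corollary \ref{ea} and shows that the constant $2$ is optimal.

\section{The complex affine line}

If $a,b$ are not positively independent, then
\begin{equation}\label{rel}
au=bv\quad\text{for some positive, possibly empty, words $u,v$ in $a,b$.}
\end{equation}
Indeed, take two distinct positive words with the same value. After appending a suitable letter to both, neither is a prefix of the other. Now cancel their longest common prefix.

The \emph{ratio} of the affine map $\zeta\mapsto\alpha\zeta+\beta$ is $\alpha$. The first lemma is the usual ping-pong, as in \cite[Lemma 2.1]{Bre}.

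\begin{lemma}\label{pingpong}
Two affine bijections $a,b$ of $\C$ with ratios of modulus at most $1/3$ and with distinct fixed points are positively independent.
\end{lemma}

\begin{proof}
We may assume that $a$ fixes $0$ and $b$ fixes $1$. Let $D_0,D_1$ be the open discs of radius $1/2$ about these points. Then $a$ maps $D_0\cup D_1$ into $D_0$, and $b$ maps it into $D_1$. So $au(0)\in D_0$ and $bv(0)\in D_1$ for all positive words $u,v$, which rules out \eqref{rel}.
\end{proof}

Let $\chi:G\to\C^\times$ be a homomorphism and $N$ a normal subgroup of $G$. Call a homomorphism $f:N\to\C$ \emph{$\chi$-equivariant} if $f(gbg^{-1})=\chi(g)f(b)$ for all $g\in G$ and $b\in N$. The second lemma turns such maps into affine actions. It is an elementary case of the vanishing of cohomology of nilpotent groups \cite{Rob}. The commutator cocycle in its proof also appears in \cite[Section 4.2]{Bre}.

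\begin{lemma}\label{action}
Suppose that $\chi\neq1$ and that some $\gamma_i$ admits a nonzero $\chi$-equivariant homomorphism $f:\gamma_i\to\C$. Then $G$ acts on $\C$ by affine maps, each $g$ having ratio $\chi(g)$, with no common fixed point.
\end{lemma}

\begin{proof}
Take $i$ minimal. A homomorphism $G\to\C$ is invariant under conjugation, so $i\geq2$, and $\chi$ is trivial on $\gamma_i$. For each $z\in\gamma_{i-1}$, the identity $[gh,z]=g[h,z]g^{-1}[g,z]$ shows that
\[
g\cdot\zeta=\chi(g)\zeta-f([g,z])
\]
defines an action of $G$. Suppose that each of these actions has a fixed point $p(z)$. This means that
\begin{equation}\label{fix}
f([g,z])=(\chi(g)-1)\,p(z)\qquad(g\in G,\ z\in\gamma_{i-1}).
\end{equation}
Taking $g\in\gamma_i$ with $f(g)\neq0$ gives $(1-\chi(z))f(g)=0$, so $\chi(z)=1$. Next take $g$ with $\chi(g)\neq1$. By \eqref{fix} and the identity $[g,zz']=[g,z]\,z[g,z']z^{-1}$, the map $p$ is a homomorphism. It extends $f$, because $f([g,z])=(\chi(g)-1)f(z)$ for $z\in\gamma_i$. Finally, for every $g\in G$,
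\[
p(gzg^{-1})=p([g,z]z)=f([g,z])+p(z)=\chi(g)p(z).
\]
So $p$ is a nonzero $\chi$-equivariant homomorphism on $\gamma_{i-1}$, contrary to the choice of $i$.
\end{proof}

\section{The polycyclic case}

\begin{proposition}\label{poly}
Let $\Gamma$ be a finitely generated group which is not virtually nilpotent, and let $A$ be a finitely generated abelian normal subgroup with $\Gamma/A$ nilpotent. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the finite group $A/4A$. Then every subgroup $G$ of finite index in $\Gamma_0$ has property (P).
\end{proposition}

\begin{proof}
We begin with a variant of Minkowski's lemma on congruence subgroups.

\smallskip
\textbf{Claim.} If $\lambda\neq1$ is an eigenvalue of an element of $\Gamma_0$ on $A\otimes\Q$, then some Galois conjugate of $\lambda$ has modulus at least $3$. In particular $\lambda$ is not a root of unity.
\smallskip

Indeed, the element acts on $A$ modulo torsion as $1+4X$, with $X$ an integer matrix. So $(\lambda-1)/4$ is a nonzero algebraic integer. The product of its conjugates is a nonzero integer, so one of them has modulus at least $1$. This proves the claim.

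The terms $\gamma_j$ of the lower central series of $G$ lie in $A$ for large $j$. Among those that do, let $B=\gamma_j$ have the least rank. This rank is positive, since otherwise $B$ would be finite and its centralizer in $G$ would be a nilpotent subgroup of finite index.

The group $G$ acts on the nonzero finite-dimensional space $\operatorname{Hom}(B,\overline{\Q})$ through its nilpotent quotient $G/(G\cap A)$. Let $W$ be an irreducible subspace. If the image of $G$ in $GL(W)$ were not abelian, it would contain a nontrivial central commutator. By Schur's lemma this is a scalar, and it has determinant $1$, so it is a root of unity other than $1$. This contradicts the claim. So the image is abelian and $W$ is a line.

We thus obtain a homomorphism $\chi:G\to\overline{\Q}^{\times}$ and a nonzero $\chi$-equivariant homomorphism $f:B\to\overline{\Q}$. Moreover $\chi\neq1$, for otherwise $f$ would vanish on $\gamma_{j+1}$, which has finite index in $B$.

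Now let $\Sigma$ generate $G$, and pick $t\in\Sigma$ with $\chi(t)\neq1$. Apply the claim to $\chi(t^{-1})$. After composing $f$ and $\chi$ with an automorphism of $\overline{\Q}\subset\C$, we may assume that $|\chi(t)|\leq1/3$. Let $G$ act on $\C$ as in Lemma \ref{action}. Some $s\in\Sigma$ moves the fixed point of $t$. Replacing $s$ by $s^{-1}$ if necessary, we have $|\chi(s)|\leq1$. Then $t$ and $st$ have ratios of modulus at most $1/3$ and distinct fixed points, and Lemma \ref{pingpong} applies.
\end{proof}

\section{Finite generation of kernels}

Theorem \ref{kernel} follows at once from Propositions \ref{derived} and \ref{lcs} below.

\subsection{Abelian quotients}

The derived subgroup of a finitely generated group with no positively independent pair is finitely generated. This goes back to Milnor \cite{Mil} and Rosset \cite{Rosset}; see \cite{LMR}. We show that only the pairs $(t,st)$ need to be tested. The method is that of the finite generation theorem of \cite{BNS} (see also \cite[Section A4]{Str}).

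\begin{proposition}\label{derived}
If a finitely generated group $G$ does not have property (P), then $G'$ is finitely generated.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a generating set for which (P) fails. Let $\pi:G\to\Z^k\subset\R^k$ be the abelianization modulo torsion. Since $G'$ has finite index in $K=\ker\pi$, it suffices to show that $K$ is finitely generated. We may assume $k\geq1$.

For each $s,t\in\Sigma$, use \eqref{rel} to fix a relation
\[
tu=stv,
\]
where $u,v$ are positive words in the letters $s,t$. Let $L$ bound the Euclidean norm $\|\pi(h)\|$ for all prefixes $h$ of the two sides of these finitely many relations. The set $\pi(\Sigma)$ is symmetric and spans $\R^k$. By compactness of the unit sphere, there is $\varepsilon>0$ such that every $p\in\R^k$ satisfies $\langle p,\pi(t)\rangle\leq-\varepsilon\|p\|$ for some $t\in\Sigma$. Put $R=L^2/(2\varepsilon)$, and call the integer $\|\pi(g)\|^2$ the \emph{height} of a vertex $g$ of the Cayley graph.

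\smallskip
\textbf{Claim.} If $\|\pi(g)\|>R$, then any two neighbours $gs,gs'$ of $g$ which are not higher than $g$ are joined by a path whose interior vertices are all strictly lower than $g$.
\smallskip

Let $p=\pi(g)$ and choose $t$ as above. From $\|p+\pi(s)\|\leq\|p\|$ we get $\langle p,\pi(s)\rangle\leq0$. Consider the path that runs from $gs$ along $tv$ to $gstv=gtu$, and then backwards along $u$ to $gt$. Each vertex after the first is $gh$, where $h$ is a prefix of $stv$ or of $tu$ containing the letter $t$. Hence $\langle p,\pi(h)\rangle\leq-\varepsilon\|p\|$, and
\[
\|\pi(gh)\|^2\leq\|p\|^2-2\varepsilon\|p\|+L^2<\|p\|^2 .
\]
Joining $gs'$ to $gt$ in the same way proves the claim.

Take a path from $e$ to some $x\in K$. As long as it leaves the set $X=\{g:\|\pi(g)\|\leq R\}$, use the claim to bypass one of its highest vertices. Each step lowers either the maximal height or the number of times it is attained. So we end with a path $e=g_0,\dots,g_n=x$ inside $X$.

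Now $X=KT$ for a finite set $T\ni e$. Write $g_i=x_ir_i$ with $x_i\in K$, $r_i\in T$ and $r_0=r_n=e$. Then $x$ is the product of the elements $x_i^{-1}x_{i+1}$, which lie in the finite set $K\cap T\Sigma T^{-1}$. So this set generates $K$.
\end{proof}

\subsection{Nilpotent quotients}

The next lemma sets a chain of subgroups of the kind used by Milnor \cite{Mil} against the familiar quadratic distortion of the centre of the Heisenberg group.

\begin{lemma}\label{central}
Let $M$ be a normal subgroup of a group $G$, and let $t=[x,y]$ be a commutator which is central modulo $M$. If $\langle t\rangle M$ is finitely generated, then so is $M$.
\end{lemma}

\begin{proof}
We may assume that $t$ has infinite order modulo $M$, since otherwise $M$ has finite index in $\langle t\rangle M$. Choose a finite set $F\subset M$ such that $t$ and $F$ generate $\langle t\rangle M$. Then the sets $F_k=t^kFt^{-k}$, $k\in\Z$, generate $M$. The subgroups
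\[
H_n=\langle F_k: k\geq-n\rangle\qquad(n\in\Z)
\]
increase with $n$, have union $M$, and satisfy $t^{-1}H_nt=H_{n+1}$.

\smallskip
\textbf{Claim.} For each $g\in G$ there is an integer $c\geq0$ such that $gH_ng^{-1}\subset H_{n+c}$ for all $n\geq0$.
\smallskip

Write $\tau=gtg^{-1}=tu$ with $u\in M$, and choose $c\geq 0$ such that $H_c$ contains $u$ and $gFg^{-1}$. Then $\tau H_c\tau^{-1}=H_{c-1}\subset H_c$. So $H_c$ contains the sets $gF_kg^{-1}=\tau^k(gFg^{-1})\tau^{-k}$ for $k\geq0$, that is, $gH_0g^{-1}\subset H_c$. Also $\tau^{-1}H_j\tau=u^{-1}H_{j+1}u=H_{j+1}$ for $j\geq c$. Hence
\[
gH_ng^{-1}=\tau^{-n}(gH_0g^{-1})\tau^n\subset H_{n+c},
\]
as claimed.

Take one $c$ that works for $x^{\pm1}$ and $y^{\pm1}$, and take $m>4c$. The element $w=[y^m,x^m]$ is a word of length $4m$ in these four elements. Since $t$ is central modulo $M$, we also have $w=t^{-m^2}v$ with $v\in M$. Choosing $j\geq0$ with $v\in H_j$, we find
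\[
H_{j+m^2}=wH_jw^{-1}\subset H_{j+4mc}.
\]
As $m^2>4mc$, two consecutive terms of the chain are equal. Conjugation by powers of $t$ shows that all terms are equal, so $M=\langle F_k:k\geq0\rangle$.

The same argument for $t^{-1}=[y,x]$ gives $M=\langle F_k:k\leq0\rangle$. So for some $\ell$ we have $F_{-1}\subset\langle F_0,\dots,F_\ell\rangle$ and $F_1\subset\langle F_{-\ell},\dots,F_0\rangle$. The finitely generated subgroup $\langle F_{-\ell},\dots,F_\ell\rangle$ is therefore normalized by $t$, and so it equals $M$.
\end{proof}

\begin{proposition}\label{lcs}
If $G$ and $G'$ are finitely generated, then so is every normal subgroup $M$ with $G/M$ nilpotent.
\end{proposition}

\begin{proof}
Suppose that $i\geq2$ and $\gamma_i$ is finitely generated. Then $\gamma_i$ is generated by finitely many commutators $t_1,\dots,t_r$, and these are central modulo $\gamma_{i+1}$. The subgroups $M_j=\langle t_1,\dots,t_j\rangle\gamma_{i+1}$ are thus normal in $G$, with $M_r=\gamma_i$ and $M_j=\langle t_j\rangle M_{j-1}$. Applying Lemma \ref{central} $r$ times shows that $M_0=\gamma_{i+1}$ is finitely generated. By induction, every $\gamma_i$ is finitely generated.

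Finally, $M$ contains some $\gamma_i$, and $M/\gamma_i$ is finitely generated because it is a subgroup of a finitely generated nilpotent group.
\end{proof}

We do not know a reference for Proposition \ref{lcs}. A different criterion for finite generation of such kernels, in terms of orders on the nilpotent quotient, is due to Klinge \cite{Kli}.

\section{Proof of Theorem \ref{main}}

Finitely generated virtually nilpotent groups have polynomial growth \cite{W}, so $(i)$ and $(ii)$ cannot both hold.

Suppose that $\Gamma$ is not virtually nilpotent. It is enough to prove $(ii)$ for a quotient of $\Gamma$ or for a subgroup of finite index. Let $A$ be the last term of the derived series for which $\Gamma/A$ is virtually nilpotent. Then $\Gamma/A'$ is not virtually nilpotent, so we may assume that $A$ is abelian. Passing to a finite index subgroup containing $A$, we may also assume that $\Gamma/A$ is nilpotent.

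If $A$ is finitely generated, Proposition \ref{poly} gives $(ii)$. If it is not, take $\Gamma_0=\Gamma$. For every subgroup $\Gamma_1$ of finite index, $\Gamma_1\cap A$ has finite index in $A$, so it is not finitely generated, while $\Gamma_1/(\Gamma_1\cap A)$ is nilpotent. By Theorem \ref{kernel}, $\Gamma_1$ has property (P). \qed

\section{Elementary amenable groups and an example}

\begin{proof}[Proof of Corollary \ref{ea}]
As before, $(i)$ and $(ii)$ exclude each other. Let $\Gamma$ be finitely generated, elementary amenable and not virtually nilpotent. By \cite[Proposition 3.1]{Os2}, it has a normal subgroup $H$ such that $\Gamma/H$ is virtually polycyclic, and either $\Gamma/H$ has exponential growth or $H$ is not finitely generated.

If $\Gamma/H$ is not virtually nilpotent, apply Theorem \ref{main} to a polycyclic subgroup of finite index in $\Gamma/H$. Otherwise $\Gamma/H$ has polynomial growth, so $H$ is not finitely generated. Let $\Gamma_0$ be the preimage of a nilpotent subgroup of finite index in $\Gamma/H$. Theorem \ref{kernel} applies to every subgroup $\Gamma_1$ of finite index in $\Gamma_0$, with $M=\Gamma_1\cap H$.
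\end{proof}

The constant $2$ in Theorem \ref{main} cannot be lowered. Every finite index subgroup $G$ of the lamplighter group $(\Z/2\Z)\wr\Z$ is generated by one element $t$ of infinite order and finitely many involutions. No two elements of the resulting symmetric generating set are positively independent, so $d_G^+\geq2$.

Counting positive words in $t$ and $st$ shows that a group with property (P) has exponential growth rate at least $(1+\sqrt5)/2$ for every generating set. Bucher and Talambutsa \cite{BT} used short free submonoids in this way for Baumslag--Solitar and lamplighter groups, and they showed that this number is the minimal growth rate of $(\Z/2\Z)\wr\Z$.

\end{document}
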